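\documentclass[a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NR}{\(\mathcal{NR}\)}
\newcommand{\TR}{\tilde{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
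\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}

\title[Rationality of tamed Reidemeister zeta functions]{A short proof that tamed Reidemeister zeta functions are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20E45; Secondary: 20F19, 55M20}
\keywords{Reidemeister zeta function, Nielsen zeta function, tamed Reidemeister number, virtually polycyclic group, infra-solvmanifold}

\begin{document}

\begin{abstract}
We give a short proof of Tertooy's theorem that every endomorphism of a virtually polycyclic group has a rational tamed Reidemeister zeta function. The new ingredient is a central element of a linear group which controls the signs of all the determinants involved. We also recover the rationality of Reidemeister zeta functions on virtually polycyclic groups and of Nielsen zeta functions on compact infra-solvmanifolds.
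\end{abstract}

\maketitle

\section{Introduction}

An endomorphism \(\varphi\) of a group \(G\) defines an action of \(G\) on itself, namely
\[ g \ast x := g x \varphi(g)^{-1}. \]
Its orbits are the \emph{\(\varphi\)-twisted conjugacy classes}, and the \emph{Reidemeister number} \(R(\varphi)\) counts them. One calls \(\varphi\) \emph{tame} when all of its iterates have finite Reidemeister number. The topological relative of \(R(\varphi)\) is the Nielsen number \(N(f)\) of a self-map \(f\) of a closed manifold, a homotopy invariant lower bound for the number of fixed points. For tame \(\varphi\) and arbitrary \(f\), the \emph{Reidemeister} and \emph{Nielsen zeta functions} are
\[
R_\varphi(z) := \exp \sum_{k=1}^\infty \frac{R(\varphi^k)}{k} z^k,
\qquad
N_f(z) := \exp \sum_{k=1}^\infty \frac{N(f^k)}{k} z^k.
\]

The rationality of these functions was established in stages. Fel'shtyn and Hill \cite{FH} treated finite groups, among other cases. Infra-nilmanifolds were settled by Dekimpe and Dugardein \cite{DD}, infra-solvmanifolds of type (R) by Fel'shtyn and Lee \cite{FL}, and tame endomorphisms of torsion-free virtually polycyclic groups by Der\'e \cite{Der}; see the introduction of \cite{Ter} for further cases. Recently, Tertooy \cite{Ter} attached to every endomorphism \(\varphi\) of a virtually polycyclic group a \emph{tamed Reidemeister number} \(\TR(\varphi)\). It is always finite, and it extends both the finite Reidemeister numbers and the Nielsen numbers on compact infra-solvmanifolds. He proved that
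\[ \TR_\varphi(z) := \exp \sum_{k=1}^\infty \frac{\TR(\varphi^k)}{k} z^k \]
is a finite product of rational functions, indexed by the periodic orbits of \(\varphi\) on the conjugacy classes of torsion elements \cite[Thm.~6.5]{Ter}. His is the only proof of this theorem that we know of.

In this paper, we give a simpler proof of the same theorem (Theorem~\ref{thm:main}). The difficulty lies in averages of numbers \(\abs{\det(I-s)}\), where \(s = \rho(g)F^k\), the map \(\rho\) is a representation of \(G\) and \(F\) is the linearisation of \(\varphi\). In \cite[Sec.~5]{Ter}, the representation is deformed into a bounded one by means of positive parts of matrices and a cocycle of logarithmic determinants. The signs are then found by norm estimates, and the signed averages are evaluated with specially constructed polynomial projections. We need none of these steps. After passing to composition factors, we show that the group generated by \(\rho(G)\) and \(F\) has a central element \(u\) with the following property:
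\begin{center}
\emph{if \(\det(I-s) \neq 0\), then \(s\) and \(u\) have a common positive power.}
\end{center}
So all these \(s\) share the expanding subspace of \(u\), and the orientation of this subspace gives the sign of \(\det(I-s)\). Linear independence of characters then reduces the average to the usual one over a finite group.

The remaining ideas are not new. The invariant \(\TR\), the formula on which it is modelled and the comparison of classes in a periodic orbit are due to Tertooy, who followed \cite{FH} in grouping classes into periodic orbits. Reading off a sign from the orientation of an expanding subspace goes back at least to Smale \cite{Sma}, and is the basis of \cite{DD}. Exterior powers appear in all of these works. We prove everything we need from \cite{Ter}. Apart from textbook algebra, the proof of the main theorem relies only on the two classical facts (P1) and (P2) below. The application to Nielsen numbers also uses the averaging formula of Dekimpe and Van den Bussche \cite{DV}.

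Section~\ref{sec:prelims} collects the preliminaries and sets up the linearisation. Section~\ref{sec:formula}, which is needed only for the application to \(R_\varphi(z)\), counts twisted conjugacy classes. Section~\ref{sec:tamed} defines \(\TR(\varphi)\). The new argument is in Section~\ref{sec:averages}, the main theorem and its corollaries are in Section~\ref{sec:rationality}, and Section~\ref{sec:future} raises two questions.

\section{Preliminaries}
\label{sec:prelims}

We write \(\iota_g\) for conjugation \(x \mapsto gxg^{-1}\), and \(G^e\) for the subgroup of \(G\) generated by all \(e\)-th powers. Every homomorphism \(G \to H\) maps \(G^e\) into \(H^e\). A subgroup of finite index \(n\) contains \(G^{n!}\). If \(G\) is virtually polycyclic, then \(G/G^e\) is finite, being a virtually polycyclic torsion group. A determinant on the zero space equals \(1\).

We use the following facts about a virtually polycyclic group \(G\).
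\begin{enumerate}[label=(P\arabic*)]
\item \(G\) has a torsion-free polycyclic subgroup of finite index whose commutator subgroup is nilpotent (Hirsch, Mal'cev; see \cite[Chs.~1 and~2]{Seg}).
\item \(G\) has finitely many conjugacy classes of finite subgroups \cite[Ch.~8, Thm.~5]{Seg}, and hence of torsion elements.
\end{enumerate}

\subsection{The invariant \texorpdfstring{\(\tau\)}{tau} and \texorpdfstring{\NR}{NR}-groups}

Let \(\psi\) be an endomorphism of a polycyclic group \(H\). Take a subnormal series \(H = H_0 \geq \dots \geq H_r = 1\) with \(\psi\)-invariant terms and abelian factors, for instance the derived series. Let \(p_\psi\) be the product of the characteristic polynomials of \(\psi\) on the spaces \((H_i/H_{i+1}) \otimes \QQ\), and set
\[ \tau(\psi) := \abs{p_\psi(1)}. \]
Refining the series does not change \(p_\psi\). By Schreier's refinement theorem for groups with operators, \(p_\psi\) is therefore independent of the series (compare \cite[Lem.~4.2]{DV}).

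\begin{lemma}
\label{lem:tau}
Let \(H\) and \(H'\) be polycyclic groups.
\begin{enumerate}[label=(\roman*)]
\item If \(\psi \in \End(H)\) and \(K \leq H\) is \(\psi\)-invariant, then \(p_{\psi|_K}\) divides \(p_\psi\). The two are equal if \(K\) has finite index.
\item For homomorphisms \(\alpha \colon H \to H'\) and \(\beta \colon H' \to H\), we have \(\tau(\beta\alpha) = \tau(\alpha\beta)\).
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), intersect a series of \(H\) with \(K\). The new factors embed in the old ones, with finite index if \(K\) has finite index. For (ii), use the derived series of both groups and the identity \(\det(I-XY) = \det(I-YX)\).
\end{proof}

\begin{definition}[{\cite{KM}, \cite[Sec.~4.1]{DV}}]
\label{def:NR}
A polycyclic group \(N\) is an \emph{\NR-group} if
\begin{enumerate}[label=(\alph*)]
\item it has a torsion-free nilpotent normal subgroup with free abelian quotient;
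\item for every \(x \in N\), no root of unity other than \(1\) is a root of \(p_{\iota_x}\).
\end{enumerate}
\end{definition}

Suppose that \(N\) satisfies (a). Put \(N_0 := N\), and let \(N_1\) be the preimage of the torsion subgroup of \(N/[N,N]\), which is torsion-free nilpotent. For \(i \geq 2\), let \(N_i\) consist of the elements of \(N_1\) having a positive power in the \(i\)-th term of the lower central series of \(N_1\). This is the \emph{canonical filtration} of \(N\). Its terms are fully invariant, its factors are free abelian, and conjugation by \(N_1\) is trivial on each factor. In \cite{Ter}, \(\tau\) is defined for \NR-groups by means of this series, so the two definitions agree.

\begin{lemma}
\label{lem:NR}
Subgroups of \NR-groups are \NR-groups. If \(G\) is virtually polycyclic, then \(G^e\) is an \NR-group for some \(e \geq 1\).
\end{lemma}
\begin{proof}
Property (a) clearly passes to subgroups, and (b) does so by Lemma~\ref{lem:tau}(i). It now suffices to find an \NR-subgroup of finite index in \(G\). Take a subgroup as in (P1), and let \(K\) be the preimage of a torsion-free subgroup of finite index in its abelianisation. Then \(K\) satisfies (a). The elements of \(K\) that act trivially modulo \(3\) on all factors of its canonical filtration form a subgroup \(L\) of finite index. Let \(x \in L\), and let \(\zeta\) be a root of unity with \(p_{\iota_x}(\zeta) = 0\). Then \((\zeta-1)/3\) is an algebraic integer whose conjugates all have modulus at most \(2/3\), so it is zero. Thus \(L\) is an \NR-group.
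\end{proof}

Let \(G\) be virtually polycyclic and let \(\varphi \in \End(G)\). We call \(N \leq G\) \emph{admissible} for \(\varphi\) if it is a normal, \(\varphi\)-invariant \NR-subgroup of finite index. By the lemma, \(G^e\) is admissible for all endomorphisms as soon as \(e\) is sufficiently divisible.

\subsection{Linearisation}
\label{sec:linear}

Fix \(G\), \(\varphi\) and an admissible subgroup \(N\). On
\[ V := \bigoplus_{i \geq 0} (N_i/N_{i+1}) \otimes \RR, \]
conjugation induces a representation \(\rho\) of \(G\), and \(\varphi\) induces a linear map \(F\). They satisfy \(\rho(N_1) = 1\) and \(F\rho(g) = \rho(\varphi(g))F\).

Choose a composition series of \(V\) for the set of operators \(\rho(G) \cup \{F\}\). On each composition factor the kernel of \(F\) is invariant, so \(F\) is either zero or invertible there. Let \(E\) be the direct sum of the factors on which \(F\) is invertible. \emph{From now on, \(\rho\) and \(F\) act on \(E\).} Each discarded factor contributes \(1\) to the determinant, so
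\begin{equation}
\label{eq:taudet}
\tau(\iota_g\varphi^k|_N) = \abs{\det(I - \rho(g)F^k)} \qquad (g \in G,\ k \geq 1).
\end{equation}
We set
\[
A := \rho(N), \qquad B := \rho(G), \qquad \Gamma := \langle B, F \rangle, \qquad S := \{\, \rho(g)F^k \mid g \in G,\ k \geq 1 \,\}.
\]
The group \(A\) is a quotient of \(N/N_1\), hence finitely generated and abelian. Passing to \(E\) creates no new eigenvalues. So the eigenvalues of \(F\) are algebraic integers, and no element of \(A\) has a root of unity other than \(1\) as an eigenvalue.

\begin{lemma}
\label{lem:structure}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*)]
\item \(A\) is simultaneously diagonalisable over \(\CC\), and some positive power of \(F\) centralises it.
\item \(A\) and \(B\) are normal in \(\Gamma\).
\item If \(s \in S\) and \(\det(I-s) \neq 0\), then the endomorphism \(\partial_s \colon a \mapsto sas^{-1}a^{-1}\) of \(A\) has finite kernel and finite cokernel.
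\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let \(\mathcal{A} \subseteq \End(E)\) be the commutative real algebra spanned by \(A\). Conjugation by \(F\) or by an element of \(B\) maps \(A\) into itself, so it is an automorphism of \(\mathcal{A}\) and preserves the nilradical \(J\). If \(U\) is one of the irreducible summands of \(E\), then \(JU\) is an invariant subspace of \(U\). It is proper because \(J\) is nilpotent, so it is zero. Hence \(J = 0\), and \(\mathcal{A}\) is a product of copies of \(\RR\) and \(\CC\). Such an algebra is diagonalisable over \(\CC\) and has a finite automorphism group.

(ii) We have \(FAF^{-1} \leq A\), and equality holds because a power of \(F\) centralises \(A\). Then \(FBF^{-1}\) is a subgroup of \(B\) containing \(A\) with the finite index \([B:A]\), so it equals \(B\).

(iii) Write \(s = \rho(g)F^k\) and \(\psi := \iota_g\varphi^k\), so that \(s\rho(x)s^{-1} = \rho(\psi(x))\). By \eqref{eq:taudet}, the map \(\psi - 1\) on \(N/N_1\) has non-zero determinant and thus finite cokernel. It induces \(\partial_s\) on the quotient \(A\), so \(\partial_s\) has finite cokernel. Comparing ranks shows that its kernel is finite too.
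\end{proof}

By (i), any exterior power of \(E \otimes \CC\) is a direct sum of \emph{weight spaces}, on which \(A\) acts by distinct characters \(\lambda \colon A \to \CC^*\). By (ii), \(\Gamma\) permutes these spaces. Only the weight spaces preserved by \(\gamma \in \Gamma\) contribute to its trace, and they are those with \(\lambda(\gamma a \gamma^{-1}) = \lambda(a)\) for all \(a \in A\).

The next lemma is essentially due to Keppelmann and McCord \cite{KM}; see also \cite[Rem.~4.5]{DV}.

\begin{lemma}
\label{lem:periodic}
For \(a \in A\) and \(s \in S\), we have \(\det(I-as) = \det(I-s)\). In particular, \(\tau(\iota_g\varphi^k|_N)\) depends only on \(k\) and the coset \(gN\).
\end{lemma}
\begin{proof}
If both determinants vanish, we are done. Otherwise, by symmetry, we may assume that \(\det(I-s) \neq 0\). Fix \(j \geq 1\). Then \((as)^j = \nu(a)s^j\), where \(\nu\) is the endomorphism \(x \mapsto \prod_{i=0}^{j-1} s^i x s^{-i}\) of \(A\). Suppose that \(s^j\) preserves the weight space of \(\lambda\) in \(E \otimes \CC\). Since \(\nu(\partial_s x) = s^j x s^{-j} x^{-1}\), the character \(\lambda\nu\) factors through the finite cokernel of \(\partial_s\). So \(\lambda(\nu(a))\) is a root of unity. It is also an eigenvalue of \(\nu(a) \in A\), and therefore equals \(1\). Hence \(\tr((as)^j) = \tr(s^j)\) for all \(j\), and \(as\) and \(s\) have the same characteristic polynomial.
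\end{proof}

\section{Counting twisted conjugacy classes}
\label{sec:formula}

We begin with an observation about the action \(\ast\). If \(x \in G\) and \(K \leq G\) is \(\iota_x\varphi\)-invariant, then \(h \ast (yx) = hy(\iota_x\varphi)(h)^{-1}x\) for \(h, y \in K\). Thus
\begin{equation}
\label{eq:coset}
\abs{K \backslash Kx} = R(\iota_x\varphi|_K), \qquad \Stab_K(x) = \Fix(\iota_x\varphi|_K),
\end{equation}
where \(K \backslash X\) denotes the set of \(K\)-orbits in \(X\). The following lemma is well known.

\begin{lemma}
\label{lem:Rtau}
Let \(\psi\) be an endomorphism of an \NR-group \(N\). If \(\tau(\psi) = 0\), then \(R(\psi) = \infty\). Otherwise, \(R(\psi) = \tau(\psi)\) and \(\Fix(\psi) = 1\).
\end{lemma}
\begin{proof}
We use induction on the Hirsch length. If \(N \neq 1\), then \(N_1\) is an \NR-group of smaller Hirsch length. Let \(\bar\psi\) be the map induced on \(N/N_1\), whose twisted conjugacy classes are the elements of the cokernel of \(1 - \bar\psi\). If \(\tau(\bar\psi) = 0\), then \(\tau(\psi) = 0\) and \(R(\psi) \geq R(\bar\psi) = \infty\).

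Otherwise \(R(\bar\psi) = \tau(\bar\psi)\) and \(\Fix(\bar\psi) = 1\). So \(\Fix(\psi) \leq N_1\), and only elements of \(N_1\) can move a point to another point of the same \(N_1\)-coset. By \eqref{eq:coset}, \(R(\psi) = \sum_x R(\iota_x\psi|_{N_1})\), where \(x\) runs over lifts of representatives of the \(\tau(\bar\psi)\) classes of \(\bar\psi\). Lemma~\ref{lem:periodic} gives \(\tau(\iota_x\psi|_{N_1}) = \tau(\psi)/\tau(\bar\psi)\) for every \(x \in N\), and the induction hypothesis finishes the proof.
\end{proof}

Let \(G\) be virtually polycyclic and let \(\varphi \in \End(G)\). We denote by \(P_\varphi\) the self-map \([t] \mapsto [\varphi(t)]\) of the finite set of conjugacy classes of torsion elements, and by \(C_t\) the centraliser of \(t\) in \(G\). For \([t] \in \Fix(P_\varphi)\), choose \(g_t \in G\) such that \(\iota_{g_t}\varphi\) fixes \(t\). This map then restricts to an endomorphism
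\[ \varphi_t := \iota_{g_t}\varphi|_{C_t} \in \End(C_t). \]
The next result is \cite[Thm.~3.3]{Ter}. Our proof is the same double count, phrased with weighted orbits.

\begin{theorem}
\label{thm:formula}
Let \(N\) be a torsion-free, normal, \(\varphi\)-invariant subgroup of finite index in \(G\), and put \(D_t := C_t \cap N\). Then
\[ R(\varphi) = \sum_{[t] \in \Fix(P_\varphi)} \frac{1}{[C_t:D_t]} \sum_{cD_t \in C_t/D_t} R(\iota_c\varphi_t|_{D_t}). \]
\end{theorem}
\begin{proof}
The set \(Y_t := \{\, x \in G \mid t \ast x = x \,\}\) equals \(C_tg_t\) if \([t] \in \Fix(P_\varphi)\), and is empty otherwise. By \eqref{eq:coset}, the inner sum is \(\abs{D_t \backslash Y_t}\). If \(R(\varphi) = \infty\), then the term \(\abs{N \backslash G}\) belonging to \(t = 1\) is infinite, as required.

Let \(R(\varphi) < \infty\). An admissible subgroup then has finitely many orbits on \(G\), so it acts freely by \eqref{eq:coset} and Lemma~\ref{lem:Rtau}. Hence all stabilisers in \(G\) are finite, and \(N\) acts freely as well. Let \(G\) act on the pairs \((t,x)\) with \(t \ast x = x\) by \(g(t,x) := (gtg^{-1}, g \ast x)\), and give each orbit the weight \(1/n\), where \(n\) is the order of its stabilisers. We compute the total weight in two ways.

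The orbits lying over the twisted class of \(x\) correspond to the conjugacy classes of the finite group \(\Stab_G(x)\). By the class equation, their weights add up to \(1\). So the total weight is \(R(\varphi)\). The orbits lying over \([t]\) correspond to the \(C_t\)-orbits in \(Y_t\). As \(D_t\) acts freely, such an orbit of weight \(1/n\) splits into \([C_t:D_t]/n\) orbits of \(D_t\). So their weights add up to \(\abs{D_t \backslash Y_t}/[C_t:D_t]\).
\end{proof}

\section{The tamed Reidemeister number}
\label{sec:tamed}

\subsection{Definition}

For an endomorphism \(\varphi\) of a virtually polycyclic group \(G\) and an admissible subgroup \(N\), we define the mean
\[ \mu(\varphi) := \frac{1}{[G:N]} \sum_{gN \in G/N} \tau(\iota_g\varphi|_N). \]
The terms are well-defined by Lemma~\ref{lem:periodic}. By Lemma~\ref{lem:tau}(i), the mean is unchanged when \(N\) is replaced by a smaller admissible subgroup. Taking intersections, we see that it does not depend on \(N\). Permuting the cosets shows that \(\mu(\iota_g\varphi) = \mu(\varphi)\) for all \(g \in G\). The double averaging in the next proof is taken from \cite[Lem.~6.3]{Ter}.

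\begin{lemma}
\label{lem:swap}
If \(\alpha \colon G \to H\) and \(\beta \colon H \to G\) are homomorphisms of virtually polycyclic groups, then \(\mu(\beta\alpha) = \mu(\alpha\beta)\).
\end{lemma}
\begin{proof}
Choose \(e\) such that both \(G^e\) and \(H^e\) are \NR-groups. For \(g \in G\) and \(h \in H\), Lemma~\ref{lem:tau}(ii) applied to \(\iota_h\alpha\) and \(\iota_g\beta\) gives
\[ \tau(\iota_{g\beta(h)}\beta\alpha|_{G^e}) = \tau(\iota_{h\alpha(g)}\alpha\beta|_{H^e}). \]
Average over representatives \(g\) of \(G/G^e\) and \(h\) of \(H/H^e\). The left-hand side gives \(\mu(\beta\alpha)\) for each fixed \(h\), and the right-hand side gives \(\mu(\alpha\beta)\) for each fixed \(g\).
\end{proof}

\begin{definition}
\label{def:tamed}
The \emph{tamed Reidemeister number} of \(\varphi\) is
\[ \TR(\varphi) := \sum_{[t] \in \Fix(P_\varphi)} \mu(\varphi_t). \]
\end{definition}

Changing \(g_t\) composes \(\varphi_t\) with an inner automorphism of \(C_t\), which does not affect \(\mu(\varphi_t)\). If \(t\) is replaced by \(xtx^{-1}\), we may replace \(\varphi_t\) by \(\iota_x\varphi_t\iota_x^{-1}\), which has the same mean by Lemma~\ref{lem:swap}. So \(\TR(\varphi)\) is independent of all choices. If \(N\) is admissible for \(\varphi\), then \(D_t = C_t \cap N\) is admissible for \(\varphi_t\), and hence
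\begin{equation}
\label{eq:tamed}
\TR(\varphi) = \sum_{[t] \in \Fix(P_\varphi)} \frac{1}{[C_t:D_t]} \sum_{cD_t \in C_t/D_t} \tau(\iota_c\varphi_t|_{D_t}).
\end{equation}
This is the original definition \cite[Def.~4.1]{Ter}.

\subsection{Relation to Reidemeister and Nielsen numbers}

\begin{proposition}
\label{prop:compare}
Let \(G\) be virtually polycyclic and let \(\varphi \in \End(G)\).
\begin{enumerate}[label=(\roman*)]
\item If \(R(\varphi)\) is finite, then it equals \(\TR(\varphi)\).
\item If \(G\) is the fundamental group of a compact infra-solvmanifold and \(\varphi\) is induced by a self-map \(f\), then \(N(f) = \TR(\varphi)\).
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), apply Theorem~\ref{thm:formula} with \(N\) admissible. Every term is finite, so Lemma~\ref{lem:Rtau} turns the formula into \eqref{eq:tamed}.

In (ii), \(G\) is torsion-free, so \(\TR(\varphi) = \mu(\varphi)\). The averaging formula \cite[Cor.~4.13]{DV} states that
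\[ N(f) = \frac{1}{[G:K]} \sum_{gK \in G/K} \tau(\iota_g\varphi|_K) \]
for every fully invariant \NR-subgroup \(K\) of finite index in \(G\). Such a subgroup exists by Lemma~\ref{lem:NR}, and the right-hand side is \(\mu(\varphi)\).
\end{proof}

\section{Determinant averages}
\label{sec:averages}

The goal of this section is the following trace formula.

\begin{proposition}
\label{prop:averages}
Let \(\varphi\) be an endomorphism of a virtually polycyclic group \(G\). There are a sign \(\delta \in \{-1,1\}\) and complex square matrices \(M_0, \dots, M_n\), whose eigenvalues are algebraic integers, such that
\[ \mu(\varphi^k) = \delta \sum_{j=0}^n (-1)^j \tr(M_j^k) \qquad (k \geq 1). \]
\end{proposition}

Two lemmas precede the proof. Throughout, we fix an admissible subgroup \(N\) and use the notation of Section~\ref{sec:linear}.

\subsection{A central element and the sign}

\begin{lemma}
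\label{lem:central}
There is a central element \(u\) of \(\Gamma\) such that every \(s \in S\) with \(\det(I-s) \neq 0\) has a positive power equal to a positive power of \(u\).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:structure}, we can choose \(m \geq 1\) such that conjugation by \(F^m\) is trivial on \(A\) and on the finite group \(B/A\). The centraliser of \(F^m\) contains \(A\) and \(F\), so it has finite index in \(\Gamma = B\langle F \rangle\). Thus \(F^m\) has finitely many conjugates. As \(F^m\) is central modulo \(A\), they all lie in \(AF^m\), and so they commute with each other. Their product \(u\) is therefore central in \(\Gamma\), and \(u \in AF^q\) for some \(q \geq 1\).

Let \(s = \rho(g)F^k\) with \(\det(I-s) \neq 0\). The element \(b := s^q u^{-k}\) lies in \(B\) and commutes with \(s\). Hence \(b^{[B:A]}\) lies in the kernel of \(\partial_s\), which is finite by Lemma~\ref{lem:structure}(iii). So \(b^r = 1\) for some \(r \geq 1\), that is, \(s^{qr} = u^{kr}\).
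\end{proof}

\begin{lemma}
\label{lem:sign}
There are a sign \(\delta\) and a homomorphism \(\eta \colon \Gamma \to \{-1,1\}\) such that
\[ \abs{\det(I-s)} = \delta\,\eta(s)\det(I-s) \qquad (s \in S). \]
\end{lemma}
\begin{proof}
Write \(E = E_{\leq 1} \oplus E_{>1}\) according to the moduli of the eigenvalues of \(u\). Since \(u\) is central, both summands are \(\Gamma\)-invariant. Set
\[ \delta := (-1)^{\dim E_{>1}}, \qquad \eta(\gamma) := \sgn\det(\gamma|_{E_{>1}}). \]
We may assume that \(\det(I-s) \neq 0\). By Lemma~\ref{lem:central}, the eigenvalues of \(s\) have modulus at most \(1\) on \(E_{\leq 1}\) and greater than \(1\) on \(E_{>1}\). Now
\[ \det(I-s) = \det(I - s|_{E_{\leq 1}}) \cdot \det(I - s^{-1}|_{E_{>1}}) \cdot \det(-s|_{E_{>1}}). \]
A real operator \(X\) with spectral radius at most \(1\) satisfies \(\det(I-X) \geq 0\). So the first two factors are non-negative, and the third has sign \(\delta\eta(s)\).
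\end{proof}

\subsection{Proof and corollary}

\begin{proof}[Proof of Proposition~\ref{prop:averages}]
Put \(n := \dim E\). For \(0 \leq j \leq n\), let \(W_j\) be the space \(\bigwedge^j (E \otimes \CC)\), on which \(\gamma \in \Gamma\) acts as \(\eta(\gamma)\bigwedge^j\gamma\). By Lemma~\ref{lem:sign} and the identity \(\det(I-s) = \sum_j (-1)^j \tr(\bigwedge^j s)\), we have
\[ \abs{\det(I-s)} = \delta\sum_{j=0}^n (-1)^j \tr(s|_{W_j}) \qquad (s \in S). \]
Fix \(s\), and decompose each \(W_j\) into weight spaces \(W_{j,\lambda}\) for \(A\). For every \(a \in A\), we obtain
\[ \abs{\det(I-as)} = \sum_\lambda \lambda(a) \cdot \delta\sum_{j=0}^n (-1)^j \tr(s|_{W_{j,\lambda}}), \]
where \(\lambda\) runs over the weights fixed by \(s\). The left-hand side does not depend on \(a\), by Lemma~\ref{lem:periodic}. Distinct characters of \(A\) are linearly independent, so only the trivial character has a non-zero coefficient. Writing \(W_j^A\) for the space of \(A\)-fixed vectors, we conclude that
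\begin{equation}
\label{eq:invariants}
\abs{\det(I-s)} = \delta\sum_{j=0}^n (-1)^j \tr(s|_{W_j^A}) \qquad (s \in S).
\end{equation}

On \(W_j^A\), the group \(G\) acts through the finite group \(G/N\). The average \(\Pi_j\) of these operators is a projection onto \(W_j^B\). This subspace is \(F\)-invariant, since \(B\) is normal in \(\Gamma\). Let \(M_j\) be the operator by which \(F\) acts on it. Averaging \eqref{eq:invariants} over \(s = \rho(g)F^k\) and using \eqref{eq:taudet}, we get
\[ \mu(\varphi^k) = \delta\sum_{j=0}^n (-1)^j \tr(\Pi_j F^k|_{W_j^A}) = \delta\sum_{j=0}^n (-1)^j \tr(M_j^k). \]
Up to sign, the eigenvalues of \(M_j\) are products of eigenvalues of \(F\) on \(E\), so they are algebraic integers.
\end{proof}

\begin{corollary}
\label{cor:averages}
The numbers \(\mu(\varphi^k)\) are integers, and for \(z\) near \(0\) we have
\[ \exp\sum_{k=1}^\infty \frac{\mu(\varphi^k)}{k} z^k = \prod_{j=0}^n \det(I - zM_j)^{\delta(-1)^{j+1}}. \]
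\end{corollary}
\begin{proof}
Each \(\mu(\varphi^k)\) is both a rational number and an algebraic integer. For the formula, apply \(\exp\sum_k (\xi z)^k/k = (1-\xi z)^{-1}\) to every eigenvalue \(\xi\) of every \(M_j\).
\end{proof}

The following example shows why Lemma~\ref{lem:central} requires \(\det(I-s) \neq 0\).

\begin{example}
Let \(X = \left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)\) and \(Y = \left(\begin{smallmatrix} 0 & -2 \\ 2 & 0 \end{smallmatrix}\right)\), so that \(YX = X^{-1}Y\). Take \(G = N = \ZZ^2 \rtimes_X \ZZ\) and \(\varphi(v,i) = (Yv,-i)\). Then \(S\) consists of the matrices \(s = (-1)^k \oplus X^iY^k\), and we may take \(u = F^2 = 1 \oplus (-4I)\). For odd \(k\), we have \(s^2 = u^k\). For even \(k\), the dimension of the expanding subspace of \(s\) varies with \(i\), but \(\det(I-s) = 0\). Here \(\delta = 1\), \(\eta\) is trivial, and \(M_0, \dots, M_3\) are the scalars \(1, -1, 4, -4\). Hence
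\[ \TR_\varphi(z) = \frac{(1+z)(1+4z)}{(1-z)(1-4z)}. \]
\end{example}

\section{Rationality of the zeta functions}
\label{sec:rationality}

Let \(G\) be a virtually polycyclic group and let \(\varphi \in \End(G)\). It remains to assemble the contributions of the torsion classes, which we do as in \cite[Sec.~6]{Ter}.

\subsection{Periodic orbits}

\begin{proposition}
\label{prop:orbits}
Let \(\cO\) be a periodic orbit of \(P_\varphi\) of length \(l\). For each \(k \geq 1\), all classes in \(\cO\) contribute the same integer \(A_{k,\cO}\) to \(\TR(\varphi^{kl})\). The function
\[ Z_\cO(z) := \exp\sum_{k=1}^\infty \frac{A_{k,\cO}}{k} z^k \]
is defined near \(0\) and is rational.
\end{proposition}
\begin{proof}
Let \([t] \in \cO\) and \(m := kl\), and choose \(h \in G\) such that \(\iota_h\varphi^m\) fixes \(t\). The maps \(\varphi\) and \(\iota_h\varphi^{m-1}\) restrict to homomorphisms \(\alpha \colon C_t \to C_{\varphi(t)}\) and \(\beta \colon C_{\varphi(t)} \to C_t\). The composites \(\beta\alpha\) and \(\alpha\beta\) are restrictions of \(\iota_h\varphi^m\) and \(\iota_{\varphi(h)}\varphi^m\), which fix \(t\) and \(\varphi(t)\) respectively. So \([t]\) and \([\varphi(t)]\) contribute \(\mu(\beta\alpha)\) and \(\mu(\alpha\beta)\) to \(\TR(\varphi^m)\). These agree by Lemma~\ref{lem:swap}, and hence the contribution is constant along \(\cO\).

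Now choose \(g \in G\) such that \(\psi := \iota_g\varphi^l\) fixes \(t\). Then \(\psi^k\) fixes \(t\), and it is the composite of \(\varphi^{kl}\) with an inner automorphism. Thus \(A_{k,\cO} = \mu((\psi|_{C_t})^k)\) for all \(k\), and Corollary~\ref{cor:averages} applies to \(\psi|_{C_t}\).
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{thm:main}
For every endomorphism \(\varphi\) of a virtually polycyclic group, the series defining \(\TR_\varphi(z)\) converges near \(0\), and
\[ \TR_\varphi(z) = \prod_{\cO} Z_\cO(z^{l(\cO)}), \]
where \(\cO\) ranges over the finitely many periodic orbits of \(P_\varphi\) and \(l(\cO)\) denotes the length of \(\cO\). In particular, \(\TR_\varphi(z)\) is a rational function.
\end{theorem}
\begin{proof}
There are finitely many orbits by (P2). The fixed points of \(P_{\varphi^m} = P_\varphi^m\) are the classes in those periodic orbits whose length divides \(m\). By Proposition~\ref{prop:orbits}, an orbit \(\cO\) of length \(l\) contributes \(lA_{k,\cO}\) to \(\TR(\varphi^{kl})\). Therefore
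\[ \sum_{m=1}^\infty \frac{\TR(\varphi^m)}{m} z^m = \sum_{\cO} \sum_{k=1}^\infty \frac{A_{k,\cO}}{k} z^{kl(\cO)}. \]
The right-hand side is a finite sum of power series that converge near \(0\). Exponentiating gives the product formula, and each factor is rational.
\end{proof}

\begin{corollary}
If \(\varphi\) is a tame endomorphism of a virtually polycyclic group, then \(R_\varphi(z)\) equals \(\TR_\varphi(z)\) and is rational.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:compare}(i) to every iterate of \(\varphi\), and use Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Every self-map \(f\) of a compact infra-solvmanifold has a rational Nielsen zeta function.
\end{corollary}
\begin{proof}
The fundamental group is virtually polycyclic. If \(f\) induces \(\varphi\) on it, then \(f^k\) induces \(\varphi^k\). So \(N_f(z) = \TR_\varphi(z)\) by Proposition~\ref{prop:compare}(ii), and Theorem~\ref{thm:main} applies.
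\end{proof}

\begin{remark}
The route in \cite{Ter} passes through a statement about abstract integral representations \cite[Prop.~5.2]{Ter}, which we neither use nor reprove. In that setting, the dependence of the determinants on cosets alone is a hypothesis. We use an additional feature of the representations that actually occur: \(A\) is a quotient of \(N/N_1\), and \(N/N_1\) itself contributes a factor to the determinant. This gives Lemma~\ref{lem:structure}(iii), and with it the central element of Lemma~\ref{lem:central} controls the signs.
\end{remark}

\section{Future work}
\label{sec:future}

The matrices \(M_j\) depend on the chosen linearisation, and we construct them separately for each periodic orbit. It would be interesting to find a natural homology theory for the pair \((G,\varphi)\) in which \(\TR(\varphi^k)\) is a single Lefschetz number.

Tertooy \cite[Sec.~7]{Ter} asks for an extension of \(\TR\) beyond virtually polycyclic groups. The proof of Lemma~\ref{lem:central} uses only that \(A\) is abelian, that \([B:A]\) is finite, and the conclusions of Lemma~\ref{lem:structure}. For which other solvable groups is there a linearisation with these properties whose determinants compute Reidemeister numbers?

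\end{document}
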